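# Centralisers, identities and the universal central extension condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gray and Van der Linden proved that peri-abelian categories satisfy the universal central extension condition (UCE), and Gray later weakened the hypothesis to a normality condition (WNH) on Higgins commutators. We prove that (UCE) holds in every semi-abelian category with centralisers of normal subobjects, so in every action accessible one. We also prove it whenever normal closures of perfect subobjects are perfect. The latter hypothesis is strictly weaker than (WNH) and holds for Moufang loops. We give a necessary and sufficient condition for (UCE) in any semi-abelian category. For varieties of algebras over an infinite field, or over a finitely generated operad with generators of arity at least two, we characterise (UCE) by identities. Finally, we construct an action accessible variety in which (WNH) fails.

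## 1. Introduction

All categories are semi-abelian. We write $[K,L]$ for the Higgins commutator, $X'=[X,X]$, and $X^{(n)}$ for the $n$-th term of the derived series. An object is *perfect* if $X'=X$. We study the following condition.

> **(UCE)** If $f\colon A\to B$ and $g\colon B\to C$ are central extensions and $B$ is perfect, then $gf$ is central.

It was introduced by Casas and Van der Linden [CV]. Given enough projectives, it is exactly what is needed for the classical recognition theorem: a central extension $U\to Y$ is universal if and only if $U$ is perfect and every central extension of $U$ splits. They showed that it fails for non-associative algebras, asked when it holds, and noted that no elementary characterisation was known.

### Previous results

Gray and Van der Linden [GV, Theorem 3.12] proved that peri-abelian categories satisfy (UCE). Every peri-abelian category satisfies

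> **(WNH)** If $K\lhd X$, then $K'\lhd X$.

Gray [G, Section 2] then proved that (WNH) alone implies (UCE). To my knowledge this is the best general result so far.

In universal algebra, Wires [W] recently proved a form of Grün's lemma for semiassociative Mal'cev algebras, with conditions to be checked on the algebra at hand. The results below concern whole categories, and I do not claim that they subsume his.

### New results

Consider two conditions on a category.

> **(C)** If $K\lhd X$ commutes with subobjects $S$ and $T$ of $X$, then it commutes with $[S,T]$.
>
> **(P)** The normal closure of a perfect subobject is perfect.

Condition (C) holds if every normal subobject has a *centraliser*, that is, a largest subobject commuting with it.

Condition (P) follows from (WNH). Indeed, if $N$ is the normal closure of a perfect $P\le X$, then $P=P'\le N'\lhd X$, so $N'=N$. It is a reformulation of the conclusion of [GV, Proposition 3.8], proved there for peri-abelian categories.

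**Theorem A.** *Each of (C) and (P) implies (UCE). Moreover, (C) implies*
$$[K,A']\le[[K,A],A]\qquad\text{for all }K\lhd A.\tag{1}$$
*In particular, (1) and (UCE) hold in every action accessible category and in every algebraically cartesian closed category.*

Inequality (1) was known in algebraically coherent categories, as a case of the Three Subobjects Lemma [CGV]; see also [GGV].

The next theorem determines exactly how much of (WNH) is needed.

**Theorem B.** *The following are equivalent.*

- (a) *(UCE) holds.*
- (b) *$[[K,P],P]=[K,P]$ whenever $P$ is perfect and $K\lhd P$.*
- (c) *$R'$ is perfect for every equivalence relation $R\le P\times P$ on a perfect object $P$.*
- (d) *$R''\lhd R$ for every such $R$.*

Condition (b) is the familiar commutator form of Grün's lemma. The point of the theorem is (c) and (d), which are special cases of (P) and (WNH) respectively.

For linear algebras the question of [CV] has an answer in terms of identities. The notation is defined in Section 5: $M(A)$ is the multiplication algebra of $A$, and $\delta_n$ is the $n$-th solvability polynomial.

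**Theorem C.** *Let $\mathcal V$ be a homogeneous variety of algebras over a commutative ring, with finitely many multilinear operations, each of arity at least two. The following are equivalent.*

- (a) *$\mathcal V$ satisfies (UCE).*
- (b) *$M(P)^2=M(P)$ for every perfect $P\in\mathcal V$.*
- (c) *There is an $n$ such that, for each operation $\omega$ of arity $r$ and each $i\le r$, the variety satisfies an identity*
$$\omega\big(\delta_n(x^1),\dots,\delta_n(x^r)\big)=T\,\delta_n(x^i).\tag{2}$$
*Here $x^1,\dots,x^r$ are disjoint blocks of variables, and $T$ is a linear combination of composites of at least two multiplication operators, whose coefficients are polynomials in the blocks $x^j$, $j\ne i$.*
- (d) *There is an $n$ such that $[K,A^{(n)}]\le[[K,A],A]$ for all $A\in\mathcal V$ and all ideals $K$ of $A$ contained in $A^{(n)}$.*

*There is no bound on the $n$ in (c), even for one binary operation over a field.*

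Both halves of Theorem A go strictly beyond Gray's theorem.

**Theorem D.**

1. *Moufang loops satisfy (P), hence (UCE), but not (WNH).*
2. *There is an action accessible variety, with centralisers of all subobjects, that fails (P). It therefore fails (WNH) and is not peri-abelian.*
3. *Jordan algebras over $\mathbb Q$ satisfy (P) but not (C). Thus (P) and (C) are independent.*

## 2. Standard facts

We use the following freely; see [BB], [HV], [MM] and [GV].

**(F1)** The Higgins commutator is symmetric and monotone, and may be computed in any subobject containing both arguments. For every morphism $f$ we have $f[K,L]=[fK,fL]$.

**(F2)** $[K,L]=0$ if and only if $K$ and $L$ *commute*, meaning that some morphism $K\times L\to X$ restricts to the two inclusions. Its image is then $K\vee L$.

**(F3)** $[K,X]$ is normal in $X$, and $K\lhd X$ if and only if $[K,X]\le K$. Thus $[K,L]\le K\wedge L$ for normal $K$ and $L$. Also, every *central* subobject, one with $[K,X]=0$, is normal and abelian.

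**(F4)** A regular epimorphism $q$ with kernel $N$ sends normal subobjects to normal subobjects, and $q^{-1}(qS)=S\vee N$.

**(F5)** The subobjects of $X\times X$ containing the diagonal $\Delta$ are exactly the kernel pairs $R_K$ of the quotients $X\to X/K$. The correspondence $K\mapsto R_K$ is an order isomorphism, and $R_K\wedge(X\times0)=K\times0$.

**(F6)** $X/X'$ is the abelianisation of $X$, and $(X\times Y)'=X'\times Y'$. The extension $X\to X/K$ is central if and only if $K$ is central. In that case $R_K\cong K\times X$, with $\Delta$ corresponding to $0\times X$.

## 3. The exact criterion

**Lemma 3.1.** *Let $P$ be perfect and $K\lhd P$. Then $(R_K)'=R_{[K,P]}$, and this is the normal closure of $\Delta$ in $R_K$.*

*Proof.* Let $D$ be that normal closure. Since $\Delta\cong P$ is perfect, $\Delta\le(R_K)'$, so $D\le(R_K)'$.

By (F5), $D=R_L$ for some $L\lhd P$. Both $K\times0$ and $D$ are normal in $R_K$, so
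$$[K\times0,\Delta]\le(K\times0)\wedge D\le L\times0.$$
Applying the first projection gives $[K,P]\le L$. Hence $R_{[K,P]}\le D\le(R_K)'$.

Now let $q\colon P\to\bar P=P/[K,P]$. The subobject $\bar K=qK$ is central, so $R_{\bar K}\cong\bar K\times\bar P$. Its derived object is $0\times\bar P$, which is the diagonal. Thus $q\times q$ sends $(R_K)'$ into the diagonal, that is, $(R_K)'\le R_{[K,P]}$. ∎

**Proof of Theorem B.** For $R=R_K$, the lemma gives $R'=R_{[K,P]}$ and $R''=R_{[[K,P],P]}$. So (b) and (c) are equivalent. Clearly (c) implies (d). If (d) holds, then $R''$ is a normal subobject of $R$ containing $\Delta$, so it contains $R'$ by the lemma. This gives (c).

(a)⇒(b). The two extensions
$$P/[[K,P],P]\to P/[K,P]\to P/K$$
are central, and the middle object is perfect. Their composite is therefore central, which says that $[K,P]\le[[K,P],P]$. The reverse inequality always holds.

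(b)⇒(a). We use the standard reduction to a perfect domain, as in [GV, Section 3]. Let $f$ and $g$ be as in (UCE). Put $N=\operatorname{Ker}f$, $K=\operatorname{Ker}(gf)$ and $P=A'$.

Since $fP=B'=B$, we have $A=N\vee P$. As $N$ is central, (F2) gives a regular epimorphism $m\colon N\times P\to A$. Then
$$P=A'=m(N'\times P')=P',$$
so $P$ is perfect.

Let $L=K\wedge P$. Then $f[L,P]\le[\operatorname{Ker}g,B]=0$, so $[L,P]\le N$. By (b),
$$[L,P]=[[L,P],P]\le[N,A]=0.$$
The morphism $gfm$ is the projection onto $P$ followed by $gf|_P$, since the two agree on both factors. Hence $m^{-1}(K)=N\times L$. This subobject is central in $N\times P$, so its image $K$ is central in $A$. ∎

## 4. Proof of Theorem A

If (P) holds, Lemma 3.1 gives condition (c) of Theorem B, and hence (UCE). Inequality (1), applied to a perfect $A$, gives condition (b). It remains to prove that (C) implies (1), and to verify (C) in the two stated cases.

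### (C) implies (1)

The idea is a Baer difference. We let three copies of $A$ act on $K$ with signs $+,-,-$. Two partial diagonals then act trivially, while their commutator acts as $A'$ does.

Passing to $A/[[K,A],A]$, we may assume that $N=[K,A]$ is central. We must show that $[K,A']=0$.

The subobject $N^3$ is central in $A^3$. As $N$ is an internal abelian group, we may define
$$Z=\operatorname{Ker}\big(p_1-p_2-p_3\colon N^3\to N\big).$$
It is central, hence normal, in $A^3$, and
$$Z\wedge(A\times0\times0)=0.\tag{3}$$
Let $q\colon A^3\to W=A^3/Z$ be the quotient. Let $D$, $S$ and $T$ be the subobjects of $A^3$ given by
$$\langle1,1,1\rangle\colon K\to A^3,\qquad\langle1,1,0\rangle\colon A\to A^3,\qquad\langle1,0,1\rangle\colon A\to A^3.$$

*Step 1: $L=q(D\vee N^3)$ is normal in $W$.* Each projection of $[D,A^3]$ equals $N$, so the image of $D$ in $A^3/N^3$ is central. Its preimage $D\vee N^3$ is therefore normal in $A^3$. Now apply (F4).

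*Step 2: $L$ commutes with $qS$ and with $qT$.* The projections $p_1$ and $p_2$ agree on $D$ and on $S$, hence on $[D,S]$. Moreover
$$p_1[D,S]=N,\qquad p_3[D,S]=[K,0]=0.$$
Thus $[D,S]\le Z$, so $qD$ commutes with $qS$.

Since $q(N^3)$ is central in $W$, there is a morphism
$$q(N^3)\times qD\times qS\to W$$
restricting to the three inclusions. The subobjects $q(N^3)\times qD\times0$ and $0\times0\times qS$ commute, so their images $L$ and $qS$ commute. The argument for $T$ is symmetric.

*Step 3.* By (C), $[L,[qS,qT]]=0$. In particular $[D,[S,T]]\le Z$. The three projections of $[D,[S,T]]$ are $[K,A']$, $0$ and $0$. By (3), $[K,A']=0$, as required.

### Categories satisfying (C)

If $K$ has a centraliser containing $S$ and $T$, then it contains $[S,T]\le S\vee T$. So centralisers of normal subobjects suffice for (C).

In algebraically cartesian closed categories, all subobjects have centralisers [BG]. In action accessible categories, normal subobjects have centralisers [BJ], [CM]. We recall the argument for the latter.

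A split extension with kernel $K$ is *faithful* if every split extension with kernel $K$ has at most one morphism to it that is the identity on $K$. A category is *action accessible* if every split extension has such a morphism to a faithful one.

Given $K\lhd X$, take such a morphism from $K\to R_K\rightleftarrows X$ to a faithful $K\to E\rightleftarrows G$. Call its components $h\colon R_K\to E$ and $g\colon X\to G$. The kernel of $h$ meets $K\times0$ trivially, so commutes with it. It also contains the diagonal copy of $\operatorname{Ker}g$. Projecting, we get $[K,\operatorname{Ker}g]=0$.

Conversely, suppose that $s\colon S\to X$ commutes with $K$ via $\varphi\colon K\times S\to X$. The split extension $K\to K\times S\rightleftarrows S$ has two morphisms to the faithful one. One is induced by $\langle\varphi,sp_2\rangle\colon K\times S\to R_K$ and has base component $gs$. The other is $K\times S\to K\to E$ and has base component $0$. Hence $gs=0$, so $\operatorname{Ker}g$ is the centraliser of $K$. This proves Theorem A. ∎

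## 5. Varieties of algebras

Fix a commutative ring $\Bbbk$ and a finite set $\Omega$ of operation symbols, each of arity at least two. An *algebra* is a $\Bbbk$-module with a multilinear operation for each $\omega\in\Omega$.

A variety is *homogeneous* if the multihomogeneous components of its identities are again identities. This holds for every variety over an infinite field. Over any $\Bbbk$, it holds for every variety defined by multilinear identities, that is, by an operad.

A *multiplication operator* on $A$ is a map $a\mapsto\omega(a_1,\dots,a,\dots,a_r)$, and the $a_j$ are its *coefficients*. Let $M(A)$ be the non-unital associative algebra generated by these operators. Then $M(A)^2$ is spanned by the composites of at least two of them.

Normal subobjects are ideals. An ideal $K$ is central if and only if addition $K\times A\to A$ is a homomorphism, which happens if and only if all multiplication operators kill $K$. Hence, for every ideal $K$,
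$$[K,A]=M(A)K,\qquad[[K,A],A]=M(A)^2K.\tag{4}$$
In particular, $A'$ is spanned by the values of the operations.

Take variables $x_w$ indexed by words $w$ in the letters $(\omega,s)$, where $\omega\in\Omega$ and $1\le s\le\operatorname{ar}\omega$. Define a substitution $\sigma$ and polynomials $\delta_n$ by
$$\sigma(x_w)=\sum_{\omega\in\Omega}\omega\big(x_{w(\omega,1)},\dots,x_{w(\omega,\operatorname{ar}\omega)}\big),\qquad\delta_n(x)=\sigma^n(x_\emptyset).$$
For one binary operation, $\delta_1=x_1x_2$, $\delta_2=(x_{11}x_{12})(x_{21}x_{22})$, and so on.

The values of $\delta_n$ span $A^{(n)}$. This follows by induction: $\delta_{n+1}=\sum_\omega\omega(\delta_n,\dots,\delta_n)$ in disjoint blocks of variables, and each summand can be isolated by setting the other variables to zero.

**Proof of Theorem C.**

(a)⇒(c). Fix $\omega$, of arity $r$, and $i\le r$. We adapt the folklore construction of a perfect group from iterated commutator words.

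Let $F_n$ be the free $\mathcal V$-algebra on the variables $x^j_w$ with $1\le j\le r$ and $|w|=n$. Let $P$ be the colimit of
$$F_0\xrightarrow{\ \sigma\ }F_1\xrightarrow{\ \sigma\ }F_2\xrightarrow{\ \sigma\ }\cdots.$$
The images of the variables generate $P$ and lie in $P'$, so $P$ is perfect.

Let $a_j\in P$ be the image of $x^j_\emptyset$. The ideal generated by $a_i$ is $K=\Bbbk a_i+M(P)a_i$. By Theorem B and (4),
$$M(P)a_i=[K,P]=[[K,P],P]=M(P)^2a_i.$$
So $\omega(a_1,\dots,a_r)\in M(P)^2a_i$. An equation witnessing this involves finitely many elements, and so already holds in some $F_n$. Thus $\mathcal V$ satisfies an identity
$$\omega\big(\delta_n(x^1),\dots,\delta_n(x^r)\big)=\widetilde T\,\delta_n(x^i).\tag{5}$$
Here $\widetilde T$ is a linear combination of composites of at least two multiplication operators. By multilinearity we may take their coefficients to be monomials, but these may still involve the block $x^i$.

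To remove that block we use weights. If $w=(\omega_1,s_1)\cdots(\omega_\ell,s_\ell)$, give $x^i_w$ the weight
$$\prod_{t=1}^{\ell}\frac1{\operatorname{ar}\omega_t}>0.$$
Give the variables in the other blocks weight $0$. The substitution $\sigma$ preserves weights. So $\delta_n(x^i)$ and the left side of (5) are both homogeneous of weight $1$.

A summand of $\widetilde T$ that involves $x^i$ contributes only terms of weight greater than $1$. Every other summand contributes terms of weight exactly $1$. Since $\mathcal V$ is homogeneous, the weight $1$ part of (5) is an identity, and it has the form (2).

Applying $\sigma$ turns such an identity for $n$ into one for $n+1$. There are finitely many pairs $(\omega,i)$, so one $n$ serves for all of them.

(c)⇒(b) and (d). Let $A\in\mathcal V$, and let the $a_j$ with $j\ne i$ be values of $\delta_n$. The operator $T$ in (2) does not depend on $x^i$. So there is a single element of $M(A)^2$ that agrees with
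$$k\mapsto\omega(a_1,\dots,k,\dots,a_r)$$
on all values of $\delta_n$, hence on $A^{(n)}$. By multilinearity, the same is true for arbitrary $a_j\in A^{(n)}$.

If $A$ is perfect, this says that every multiplication operator lies in $M(A)^2$, which is (b). For an ideal $K\le A^{(n)}$ of $A$ it gives
$$[K,A^{(n)}]=M(A^{(n)})K\subseteq M(A)^2K,$$
which is (d).

Each of (b) and (d) implies condition (b) of Theorem B, and hence (a).

*Unboundedness.* Take one binary operation over a field. Let $\mathcal V_m$ be the variety of algebras $A$ for which $A^{(m)}$ is associative. It is defined by one multilinear identity of degree $3\cdot2^m$, so it has no non-zero identity of lower degree. Its perfect members are associative. They satisfy (b), because $L_{ab}=L_aL_b$ and $R_{ab}=R_bR_a$.

Suppose that $\mathcal V_m$ satisfied an identity $\delta_n(x)\delta_n(y)=T\delta_n(y)$ as in (2), with $n\le m$. Its multilinear part would be an identity of degree $2^{n+1}<3\cdot2^m$. This identity is non-zero, since $\delta_n(y)$ is an immediate factor of the monomial on the left and of no monomial on the right. This is a contradiction. ∎

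**Example 5.1.** In characteristic different from $2$, Malcev algebras satisfy Sagle's identity [S]:
$$((yz)t)x=(xz)(yt)-((xy)z)t-((zt)x)y-((tx)y)z.$$
It puts multiplication by $(yz)t$ in $M(A)^2$. A perfect Malcev algebra is spanned by such elements, so Theorem C(b) holds.

## 6. Moufang loops

In loops, the abelian objects are the abelian groups, and centrality has its usual meaning. We use the following standard facts about Moufang loops [Br]. Any two elements generate a group, and
$$(xy)(zx)=x(yz)x,\qquad(xyx)z=x(y(xz)).\tag{6}$$

Let $L_x$ and $R_x$ be the left and right translations of a Moufang loop $Q$, and let $\operatorname{Mlt}Q$ be the group they generate. Put $B_x=L_xR_x=R_xL_x$.

Every $\operatorname{Mlt}Q$-invariant equivalence relation is a congruence. It respects multiplication by invariance. It respects inversion because $L_{x^{-1}}R_{y^{-1}}$ sends the pair $(x,y)$ to $(y^{-1},x^{-1})$.

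We need three identities, familiar from Doro's theory of triality [D]:
$$L_{xy}=B_xL_yR_x^{-1},\qquad B_{yx}=L_yB_xR_y,\qquad B_{xy}=R_yB_xL_y.\tag{7}$$
The first restates the first identity of (6). For the second, put $a=yx$. Then
$$aza=a\big(x^{-1}(xz)\big)a=(ax^{-1})\big((xz)a\big)=y\big((xz)(yx)\big)=y\big(x(zy)x\big).$$
The third is the mirror image of the second.

**Lemma 6.1.** *If $Q$ is a perfect Moufang loop, then the group $H=\langle B_x:x\in Q\rangle$ is perfect and acts transitively on $Q$.*

*Proof.* By (7),
$$L_yB_xL_y^{-1}=B_{yx}B_y^{-1},\qquad R_yB_xR_y^{-1}=B_{xy}B_y^{-1}.\tag{8}$$
So $H\lhd\operatorname{Mlt}Q$, and the $H$-orbits form a congruence.

The quotient loop satisfies $xyx=y$, hence $x^2=1$ and $xy=yx$. The second identity of (6) then gives $x(yz)=y(xz)$. Therefore
$$x(yz)=x(zy)=z(xy)=(xy)z.$$
The quotient is an abelian group, so it is trivial. Thus $H$ is transitive.

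Write $V=H/H'$ additively. It is generated by the classes $b(x)$ of the $B_x$. Let $\lambda_x$ be the automorphism of $V$ induced by conjugation by $L_x$. Since $B_x$ acts trivially, $R_x$ acts as $\lambda_x^{-1}$.

By (7), $\lambda_{xy}=\lambda_y\lambda_x$. So $x\mapsto\lambda_x^{-1}$ is a homomorphism, and $\Lambda=\{\lambda_x:x\in Q\}$ is a perfect group. From (8),
$$b(xy)=b(x)+\lambda_xb(y)=b(y)+\lambda_y^{-1}b(x).\tag{9}$$
Put $D_x=\lambda_x-1$. Then (9) gives $D_xb(y)=(\lambda_y^{-1}-1)b(x)$, and hence
$$D_xb(yz)=(\lambda_y^{-1}\lambda_z^{-1}-1)b(x)=D_xb(y)+\lambda_y^{-1}D_xb(z).$$
On the other hand, (9) gives $D_xb(yz)=D_xb(y)+D_x\lambda_yb(z)$. Comparing the two, we get
$$D_x\lambda=\lambda^{-1}D_x\qquad\text{for all }\lambda\in\Lambda.$$

It follows that $D_xV$ is $\Lambda$-stable, and that for $\lambda,\mu\in\Lambda$,
$$\mu^{-1}\lambda^{-1}D_x=D_x\lambda\mu=\lambda^{-1}\mu^{-1}D_x.$$
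So $\Lambda$ acts on $D_xV$ through an abelian group, and therefore trivially. Hence $D_yD_x=0$ for all $x$ and $y$, and $\lambda_x\lambda_y=1+D_x+D_y$ is symmetric in $x$ and $y$. Thus $\Lambda$ is abelian, and so trivial.

By (9), $b\colon Q\to V$ is now a homomorphism. As $Q$ is perfect, $b=0$, so $V=0$. ∎

**Lemma 6.2.** *Let $Q$ be a perfect Moufang loop and $E$ an abelian group. If $h\colon Q\to E$ satisfies $h(1)=0$ and $h(xyx)=2h(x)+h(y)$, then $h=0$.*

*Proof.* We have $h(B_x^{\pm1}y)=h(y)\pm2h(x)$. So for each $g\in H$ there is a unique $\chi(g)\in E$ with $h(gy)=h(y)+\chi(g)$ for all $y$. The map $\chi$ is a homomorphism, hence zero, since $H$ is perfect. By transitivity $h$ is constant. ∎

### Proof of Theorem D(1)

*Moufang loops satisfy (P).* Let $P$ be a perfect subloop of $X$, with normal closure $N$. Let $\pi\colon N\to N/N'$ be the abelianisation.

We first recall Bruck's observation that inner mappings preserve $xyx$. By (7), for each $g\in\operatorname{Mlt}X$ there is a permutation $g^*$ with $B_{g(x)}=gB_xg^*$ for all $x$. If $\varphi\in\operatorname{Mlt}X$ fixes $1$, then taking $x=1$ gives $\varphi^*=\varphi^{-1}$. Thus
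$$\varphi(xyx)=\varphi(x)\varphi(y)\varphi(x).$$
Such a $\varphi$ preserves $N$. Lemma 6.2, applied to $\pi\varphi|_P$, shows that $\varphi(P)\subseteq N'$.

Consider the equivalence relation on $X$ generated by the pairs $(g(1),g(p))$, with $g\in\operatorname{Mlt}X$ and $p\in P$. It is $\operatorname{Mlt}X$-invariant, so it is the smallest congruence collapsing $P$. The class of $1$ is therefore $N$.

Suppose such a pair lies in $N$, and put $n=g(1)$. Then $\varphi=L_n^{-1}g$ fixes $1$ and $g(p)=n\varphi(p)$. Hence $\pi(g(p))=\pi(g(1))$. Every element of $N$ is joined to $1$ by a chain of such pairs, so $\pi$ is zero and $N=N'$.

*Moufang loops fail (WNH).* Let $F$ be the free anticommutative $\mathbb Q$-algebra on $x,y,z$, modulo all monomials of degree at least $4$. Let $K$ be the ideal generated by $x$ and $y$. The part of $KK$ that is multilinear in $x,y,z$ is spanned by $(xz)y$ and $(yz)x$. Hence $(xy)z\notin KK$.

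Following Mal'cev's classical construction, equip $F$ with the Campbell–Hausdorff product
$$a\circ b=a+b+\tfrac12ab+\tfrac1{12}\big(a(ab)+b(ba)\big).$$
This is a loop, since division can be carried out degree by degree. We check that it is Moufang.

The Jacobian $J(a,b,c)=(ab)c+(bc)a+(ca)b$ is alternating, vanishes when an argument lies in $FF$, and takes values that annihilate $F$. So $F/\mathbb QJ(x,y,z)$ is a Lie algebra, on which $\circ$ is associative. By freeness there is a constant $\gamma$ such that
$$(a\circ b)\circ c-a\circ(b\circ c)=\gamma J(a,b,c)$$
for all $a,b,c$. Using this twice gives the Moufang identity:
$$(a\circ b)\circ(c\circ a)=a\circ((b\circ c)\circ a)+\gamma J(a,b,c)-\gamma J(b,c,a)=a\circ((b\circ c)\circ a).$$

The ideal $K$ is a normal subloop. Its derived subloop $E$ lies in $KK$, because $\circ$ induces addition on $K/KK$. The loop commutator
$$\kappa(a,b)=(a\circ b)\circ(b\circ a)^{-1}$$
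equals $ab$ plus terms of degree $3$ involving both $a$ and $b$. Thus $\kappa(x,y)\in E$, whereas $\kappa(\kappa(x,y),z)=(xy)z\notin E$. So $E$ is not normal. ∎

## 7. Independence of the two hypotheses

### Proof of Theorem D(2)

Consider $\mathbb F_2$-vector spaces with two bilinear operations, $xy$ and $x*y$. Write $\hat x=x-x*x$. Let $\mathcal W$ be the variety defined by
$$xy=yx,\qquad(xy)*z=0,\qquad x*(x*y)=x*y,\qquad(\hat xy)\hat z=\hat x(y\hat z),$$
together with, for each of the two operations $\diamond$,
$$x*(y\diamond z)=(x*y)\diamond z=y\diamond(x*z).$$

For a subspace $U$ of $Y\in\mathcal W$, let $\operatorname{Ann}U$ be its two-sided annihilator for both operations.

**Claim.** *If $a\in\operatorname{Ann}U$ and $bU\subseteq U$, then $ab$, $a*b$ and $b*a$ lie in $\operatorname{Ann}U$.*

The hypotheses pass to quotients. By Birkhoff's subdirect representation theorem, we may therefore assume that $Y$ is subdirectly irreducible.

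Each operator $x*(-)$ is idempotent, and its kernel and image are complementary ideals. So it is $0$ or $1$. That is, $x*y=\lambda(x)y$ for some $\lambda(x)\in\mathbb F_2$.

We may assume that $U\ne0$ and $a\ne0$. Then $a*U=0$ gives $\lambda(a)=0$, and $U*a=0$ gives $\lambda(U)=0$. Hence $a*b=0$ and $b*a\in\{0,a\}$. For $u\in U$ we have $(ab)*u=0$ and $u*(ab)=0$. Finally $\hat a=a$ and $\hat u=u$, so $(ab)u=a(bu)=0$. This proves the claim.

*Centralisers.* By the claim, $\operatorname{Ann}U$ is always a subalgebra, and it is an ideal when $U$ is an ideal. Two subalgebras commute exactly when they annihilate each other. So every subalgebra has a centraliser.

*Action accessibility.* Given a split extension $K\to X\rightleftarrows B$, regard $B$ as a subalgebra of $X=K\oplus B$. Then $I=B\cap\operatorname{Ann}K$ is an ideal of $X$. In the quotient split extension $K\to X/I\rightleftarrows B/I$, no non-zero element of $B/I$ annihilates $K$.

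Suppose two parallel morphisms into this split extension are the identity on $K$ and have base components $g_1$ and $g_2$. Each $g_1(c)-g_2(c)$ annihilates $K$. So $g_1=g_2$, and the morphisms coincide. The quotient is therefore faithful.

*Failure of (P).* Let $A$ have basis $t,e,m$, and let $\lambda$ and $\mu$ be the coordinates along $t$ and $e$. Define
$$x*y=\lambda(x)y,\qquad xy=\mu(x)\mu(y)\,e+\big(\lambda(x)\mu(y)+\mu(x)\lambda(y)\big)\,m.$$
Since $\lambda(\hat x)=\lambda(\hat z)=0$, both $(\hat xy)\hat z$ and $\hat x(y\hat z)$ equal $\mu(\hat x)\mu(y)\mu(\hat z)e$. The other identities are immediate, so $A\in\mathcal W$.

The subalgebra $\mathbb F_2e$ is perfect, as $ee=e$. Since $te=m$, its normal closure is $K=\ker\lambda=\langle e,m\rangle$. But $K'=\mathbb F_2e\ne K$. ∎

### Proof of Theorem D(3)

The linearised Jordan identity is
$$((xy)w)z+((yz)w)x+((zx)w)y=(xy)(wz)+(yz)(wx)+(zx)(wy).$$
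Taking $x,y,w$ in an ideal $N$ gives the classical fact that $(NN)N$ is an ideal. If $N$ is generated by a perfect subalgebra $P$, then $P=(PP)P\subseteq(NN)N$. So $N=(NN)N\subseteq N'$, and (P) holds.

Now take the commutative algebra with basis $s,t,k,u,v$ whose only non-zero basis products are $st=ts=u$ and $uk=ku=v$. All products of four elements vanish, so it is a Jordan algebra. The ideal $\langle k,v\rangle$ commutes with $\mathbb Qs$ and with $\mathbb Qt$. It does not commute with their commutator $\mathbb Qu$. So (C) fails. ∎
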